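\documentclass[12pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lmm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\Id}{\mathrm{Id}}

\title{A short proof that partial groups are closed under extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez proved that a simplicial fibre bundle whose base and fibre are partial groups, in the sense of Chermak, has a partial group as its total space. We give a short proof that uses only local triviality. Partial groups are characterized by two conditions on adding a vertex to a simplex, and each condition is checked in a single chart of the bundle. The same method proves the converse.
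\end{abstract}

\maketitle

Partial groups were devised by Chermak \cite{Chermak} for his proof of the existence and uniqueness of centric linking systems. They resemble groups, except that only certain words can be multiplied. Following an observation of Broto, Gonz\'alez \cite{Gonzalez} identified them with certain simplicial sets, and defined an \emph{extension of partial groups} to be a fibre bundle whose base and fibre are partial groups. The purpose of this note is to give an elementary proof of the theorem on which that theory rests, \cite[Theorem A]{Gonzalez}. No finiteness assumption is made.

\begin{Th}\label{ThmA}
Let $\tau \colon X \to B$ be a fibre bundle of simplicial sets, with fibre $F$. If $F$ and $B$ are partial groups, then so is $X$.
\end{Th}

The proof in \cite{Gonzalez} and its later version by Broto and Gonz\'alez \cite{BG} (see also the account in \cite{Pfammatter}) work by putting global coordinates on $X$. One analyzes homotopies between morphisms of partial groups and computes the simplicial group of automorphisms of $F$. One then replaces the bundle by a twisted Cartesian product, using \cite{BGM}, and reduces the twisting function to a pair of functions subject to a cocycle identity. The partial group structure is obtained from the resulting formulas. As pointed out in \cite{BG}, it is easy to see that $X$ is a partial monoid. The difficulty lies in the inversion.

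Our proof needs none of these steps. We show that the partial group axioms, inversion included, amount to two conditions on adding an initial vertex to a simplex, one of uniqueness and one of existence. The first passes to the total space in any chart. The second prescribes one degenerate edge, so it passes to the total space in any chart which is constant over that edge. Such a chart exists because an edge of a simplex is a retract of the simplex.

The same two conditions give a converse, which we have not seen stated elsewhere.

\begin{Prop}\label{PropB}
Let $\tau \colon X \to B$ be a fibre bundle of simplicial sets, with fibre $F$. If $X$ is a partial group, then so are $F$ and $B$.
\end{Prop}

Our characterization is inspired by the work of Hackney and Lynd \cite{HL}. They showed that having an inversion is a property of a partial monoid, equivalent to being a symmetric simplicial set, and that a simplex of a partial group is determined by its edges along any spanning tree. Our two conditions are special cases of these properties, and the point here is that they suffice. All the proofs below are self-contained. The explicit coordinates of \cite{Gonzalez, BG} serve further purposes there, such as the study of extensions of localities. We do not revisit that subject or the cohomological classification of extensions.

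\emph{Organization of the paper.} Section \ref{Sback} fixes definitions and notation. Section \ref{Scrit} contains the characterization of partial groups. In Section \ref{Sext} we prove Theorem \ref{ThmA} and Proposition \ref{PropB}.


\section{Background on partial groups and fibre bundles}\label{Sback}

In this section we recall the terms used in Theorem \ref{ThmA}. All maps between the ordered sets $[n] = \{0, \ldots, n\}$ are order preserving. The $m$-simplices of $\Delta[n]$ are the maps $\theta \colon [m] \to [n]$, and such a map sends an $n$-simplex $x$ of a simplicial set to an $m$-simplex $\theta^{\ast}x$. For $i \leq j$, we write $x_{ij}$ for the edge of $x$ from its $i$-th vertex to its $j$-th vertex. A simplicial set is \emph{reduced} if it has exactly one vertex, and then $1$ denotes its degenerate edge.

\begin{defi}
A \emph{partial monoid} is a reduced simplicial set in which each simplex $x$ of dimension $n \geq 1$ is determined by its edges $a_i = x_{i-1,i}$, for $1 \leq i \leq n$. We write $x = [a_1|\ldots|a_n]$, and call $a_1 \cdots a_n = x_{0n}$ the \emph{product} of this word. The vertex is the empty word, with product $1$.
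\end{defi}

The formula $\theta^{\ast}x = [x_{\theta(0)\theta(1)}|\ldots|x_{\theta(m-1)\theta(m)}]$ gives two rules, which we use freely. First, any block of consecutive letters of a simplex is a simplex. Second, replacing such a block, possibly empty, by its product gives a simplex with the same product as before. In particular $1 \cdot a = a = a \cdot 1$ for every edge $a$.

\begin{defi}\label{defpg}
A \emph{partial group} is a partial monoid $M$ with an involution $a \mapsto a^{-1}$ of $M_1$ that satisfies the following condition.
\begin{itemize}
\item[(I)] If $[a_1|\ldots|a_n]$ is a simplex, then $[a_n^{-1}|\ldots|a_1^{-1}|a_1|\ldots|a_n]$ is a simplex with product $1$.
\end{itemize}
Morphisms of partial groups are simplicial maps.
\end{defi}

This is \cite[Definition 2.1]{Chermak}, with the multipliable words regarded as simplices. We need only Chermak's cancellation rule, whose proof we recall.

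\begin{lmm}\label{cancel}
If $[a|c]$ is a simplex of a partial group, then $a = (ac)c^{-1}$.
\end{lmm}

\begin{proof}
By (I), $[c^{-1}|a^{-1}]$ is a simplex. By (I) again, $[a|c|c^{-1}|a^{-1}]$ is a simplex, and hence so is $[a|c|c^{-1}]$. Also $cc^{-1} = 1$, by (I) applied to $[c^{-1}]$. Thus $(ac)c^{-1} = a(cc^{-1}) = a$.
\end{proof}

\begin{rmk}
In \cite{Gonzalez, BG}, the map $\nu[a_1|\ldots|a_n] = [a_n^{-1}|\ldots|a_1^{-1}]$ is also required to be a simplicial map $M \to M^{\mathrm{op}}$. This is automatic. Indeed, let $p$ and $q$ be the products of $x$ and $\nu(x)$. By (I), $[q|p]$ is a simplex with product $1$, so $q = p^{-1}$ by Lemma \ref{cancel}. Applying this to the blocks of $x$, we get $\nu(x)_{n-j,n-i} = (x_{ij})^{-1}$ for all $i \leq j$. The claim follows, since simplices are determined by their edges.
\end{rmk}

\begin{defi}\label{defFB}
A \emph{fibre bundle} with fibre $F$ is a surjective simplicial map $\tau \colon X \to B$ whose pull-back along each simplex $b \colon \Delta[n] \to B$ is isomorphic, over $\Delta[n]$, to $F \times \Delta[n]$. A \emph{chart over $b$} is a simplicial map $\alpha \colon F \times \Delta[n] \to X$ such that, for each $\theta \colon [m] \to [n]$, the map $\alpha(-, \theta)$ is a bijection from $F_m$ onto $\tau^{-1}(\theta^{\ast}b)$.
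\end{defi}

The $m$-simplices of the pull-back along $b$ are the pairs $(x, \theta)$ with $\tau(x) = \theta^{\ast}b$. Thus a chart is the same thing as an isomorphism of the above kind, and each simplex of $B$ has a chart over it.


\section{A characterization of partial groups}\label{Scrit}

In this section we restate the partial group axioms without mentioning inverses. For a simplicial set $M$ and integers $0 \leq k \leq n$, define
$$
\rho_k \colon M_{n+1} \longrightarrow M_n \times M_1, \qquad \rho_k(y) = (d_0y, \, y_{0,k+1}).
$$
These maps are natural in $M$. When $M$ is a partial monoid, they are given by
$$
\rho_k[u|a_1|\ldots|a_n] = \big([a_1|\ldots|a_n], \, u a_1 \cdots a_k\big).
$$

\begin{prop}\label{criterion}
A reduced simplicial set $M$ is a partial group if and only if the following two conditions hold for all $0 \leq k \leq n$.
\begin{itemize}
\item[(U)] The map $\rho_k$ is injective.
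\item[(E)] For each $x \in M_n$ there is some $y \in M_{n+1}$ with $\rho_k(y) = (x, 1)$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose first that $M$ is a partial group. Let $x = [a_1|\ldots|a_n]$ and $c = a_1 \cdots a_k$. A simplex $y = [u|a_1|\ldots|a_n]$ has $\rho_k(y) = (x, uc)$, and this pair determines $u = (uc)c^{-1}$ by Lemma \ref{cancel}. This proves (U). By (I), the word $[a_k^{-1}|\ldots|a_1^{-1}|a_1|\ldots|a_n]$ is a simplex whose first $2k$ letters have product $1$. Replacing its first $k$ letters by their product gives the simplex required in (E).

Suppose now that (U) and (E) hold. By (U) with $k = 0$, a simplex $y$ is determined by $y_{01}$ and $d_0y$. Hence $M$ is a partial monoid, by induction on the dimension. By (U) and (E) with $n = k = 1$, for each edge $a$ there is exactly one edge, which we call $a^{-1}$, such that $[a^{-1}|a]$ is a simplex with product $1$.

Let $[a_1|\ldots|a_n]$ be a simplex. We claim that, for $0 \leq j \leq n$, the word
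$$
w_j = [a_j^{-1}|\ldots|a_1^{-1}|a_1|\ldots|a_n]
$$
is a simplex whose first $2j$ letters have product $1$. This is clear for $j = 0$. If it holds for some $j < n$, then the first $2j+1$ letters of $w_j$ have product $1 \cdot a_{j+1} = a_{j+1}$. Apply (E) to $w_j$, with $k = 2j+1$. We get a simplex $[u|w_j]$ whose first $2j+2$ letters have product $1$. Thus $[u|a_{j+1}]$ is a simplex with product $1$. It follows that $u = a_{j+1}^{-1}$ and $[u|w_j] = w_{j+1}$, which proves the claim.

The case $j = n$ of the claim is condition (I). Finally, the case $j = 1$ applied to $[a^{-1}|a]$ shows that $[(a^{-1})^{-1}|a^{-1}|a]$ is a simplex. Its product equals both $(a^{-1})^{-1} \cdot 1$ and $1 \cdot a$, so $a \mapsto a^{-1}$ is an involution.
\end{proof}

\begin{rmk}
In the language of \cite{HL}, the simplex in (E) is the image of $x$ under the function $\{0, \ldots, n+1\} \to \{0, \ldots, n\}$ with values $k, 0, 1, \ldots, n$. An induction over the words $w_j$ is also used, for a different purpose, in \cite[Section 3]{HLS}.
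\end{rmk}


\section{Extensions of partial groups}\label{Sext}

In this section we show that conditions (U) and (E) pass to total spaces. Fix a fibre bundle $\tau \colon X \to B$ with fibre $F$. We start by showing that a chart over a face extends to the whole simplex. Adjustments of charts of this kind are standard in the theory of simplicial bundles, see \cite{BGM}.

\begin{lmm}\label{extend}
Let $b \in B_n$, let $e \colon [l] \to [n]$ be injective, and let $\gamma$ be a chart over $e^{\ast}b$. Then there is a chart $\alpha$ over $b$ such that $\alpha(f, e\theta) = \gamma(f, \theta)$ for every simplex $(f, \theta)$ of $F \times \Delta[l]$.
\end{lmm}

\begin{proof}
Let $\beta$ be any chart over $b$. For each $\theta \colon [m] \to [l]$, the maps $\beta(-, e\theta)$ and $\gamma(-, \theta)$ are bijections from $F_m$ onto the same set. Hence there is a unique permutation $h(-, \theta)$ of $F_m$ with
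$$
\beta(h(f, \theta), e\theta) = \gamma(f, \theta).
$$
Applying a simplicial operator $\varphi^{\ast}$ to this equation gives $\varphi^{\ast}h(f, \theta) = h(\varphi^{\ast}f, \theta\varphi)$, so $h \colon F \times \Delta[l] \to F$ is simplicial. Since $e$ is injective, there is an order preserving map $r \colon [n] \to [l]$ with $re = \Id$. Define
$$
\alpha(f, \psi) = \beta(h(f, r\psi), \psi), \qquad (f, \psi) \in F \times \Delta[n].
$$
This map is simplicial, and it is a chart over $b$ because each $h(-, r\psi)$ is a permutation. For $\psi = e\theta$ we have $r\psi = \theta$, and thus $\alpha(f, e\theta) = \gamma(f, \theta)$.
\end{proof}

From now on, given $0 \leq k \leq n$, let $\delta \colon [n] \to [n+1]$ be the map $i \mapsto i+1$, and let $e \colon [1] \to [n+1]$ be the map with values $0$ and $k+1$. Thus $\rho_k = (\delta^{\ast}, e^{\ast})$. If $\alpha$ is a chart over $b \in B_{n+1}$ and $g \in F_{n+1}$, then
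\begin{equation}\label{inchart}
\rho_k\big(\alpha(g, \Id)\big) = \big(\alpha(d_0g, \delta), \, \alpha(g_{0,k+1}, e)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmA}]
By Proposition \ref{criterion}, both $F$ and $B$ satisfy (U) and (E), and it is enough to show that $X$ is reduced and satisfies these conditions too.

\textbf{Step 1.} The simplicial set $X$ is reduced. A chart over the vertex of $B$ is an isomorphism $\iota$ from $F = F \times \Delta[0]$ onto the simplicial subset of $X$ lying over that vertex. This subset contains all the vertices of $X$, so $X$ has exactly one vertex, and $\iota(1) = 1$.

\textbf{Step 2.} Condition (U). Let $y, y' \in X_{n+1}$ satisfy $\rho_k(y) = \rho_k(y')$. By (U) in $B$, they lie over the same simplex $b$. Choose a chart $\alpha$ over $b$, and write $y = \alpha(g, \Id)$ and $y' = \alpha(g', \Id)$. Since $\alpha(-, \delta)$ and $\alpha(-, e)$ are injective, (\ref{inchart}) implies that $\rho_k(g) = \rho_k(g')$. Hence $g = g'$ by (U) in $F$, and so $y = y'$.

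\textbf{Step 3.} Condition (E). Let $x \in X_n$. By (E) in $B$, there is some $b \in B_{n+1}$ with $\delta^{\ast}b = \tau(x)$ and $e^{\ast}b = 1$. As the edge $e^{\ast}b$ is degenerate, $\gamma(f, \theta) = \iota(f)$ defines a chart over it. Lemma \ref{extend} extends $\gamma$ to a chart $\alpha$ over $b$, and then
$$
\alpha(1, e) = \iota(1) = 1.
$$
Since $x$ lies over $\delta^{\ast}b$, we have $x = \alpha(f, \delta)$ for some $f \in F_n$. By (E) in $F$, there is some $g \in F_{n+1}$ with $\rho_k(g) = (f, 1)$. Now (\ref{inchart}) gives $\rho_k(\alpha(g, \Id)) = (x, 1)$, as required.
\end{proof}

Being simplicial maps, $\iota$ and $\tau$ are morphisms of partial groups. Moreover, $\iota$ identifies $F$ with the kernel of $\tau$, that is, with the set of simplices all of whose letters are sent to $1$.

\begin{rmk}
The choice of chart in Step 3 matters even for groups. Let $t$ generate a cyclic group of order $4$, and let $\tau$ be the map of nerves induced by the quotient by $\langle t^2 \rangle$. The simplex $b = [\tau(t)|\tau(t)]$ has $b_{02} = 1$. There is a chart $\beta$ over $b$ given on edges by $\beta(a, (i,j)) = at^{j-i}$, and it has $\beta(1, (0,2)) = t^2$. Using this chart to invert $t$ would produce $[t|t]$ instead of $[t^{-1}|t]$.
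\end{rmk}

We finish with the converse.

\begin{proof}[Proof of Proposition \ref{PropB}]
Since $\tau$ is surjective, $B$ is reduced and inherits (E) from $X$. Identify $F$ with the simplicial subset of $X$ lying over the vertex of $B$. Then $F$ is a partial monoid and inherits (U) from $X$. By Proposition \ref{criterion}, it remains to check (U) for $B$ and (E) for $F$. We write $\ast$ for the totally degenerate simplex of any dimension.

Let $b, b' \in B_{n+1}$ satisfy $\rho_k(b) = \rho_k(b')$, and let $\alpha$ be a chart over $b$. Then $(f, \theta) \mapsto \alpha(f, \delta\theta)$ is a chart over $\delta^{\ast}b = \delta^{\ast}b'$, and Lemma \ref{extend} extends it to a chart $\alpha'$ over $b'$. The edge $\alpha(1, e)$ lies over $e^{\ast}b = e^{\ast}b'$, so it equals $\alpha'(a, e)$ for some $a \in F_1$. By (\ref{inchart}), the simplices $\alpha(\ast, \Id)$ and $\alpha'([a|1|\ldots|1], \Id)$ have the same image under $\rho_k$. They are thus equal, by (U) in $X$, and applying $\tau$ gives $b = b'$.

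Finally, let $x \in F_n$, and choose $y \in X_{n+1}$ with $\rho_k(y) = (x, 1)$. Then $\rho_k(\tau(y)) = (\ast, 1) = \rho_k(\ast)$. By (U) in $B$ we have $\tau(y) = \ast$, which means that $y \in F_{n+1}$.
\end{proof}


\begin{thebibliography}{BGM59}

\bibitem[BGM59]{BGM}
M.~G. Barratt, V.~K.~A.~M. Gugenheim and J.~C. Moore, \emph{On semisimplicial fibre-bundles}, Amer. J. Math. \textbf{81} (1959), 639--657.

\bibitem[BG21]{BG}
C.~Broto and A.~Gonz\'alez, \emph{An extension theory for partial groups}, arXiv:2105.03457.

\bibitem[Che13]{Chermak}
A.~Chermak, \emph{Fusion systems and localities}, Acta Math. \textbf{211} (2013), 47--139.

\bibitem[Gon15]{Gonzalez}
A.~Gonz\'alez, \emph{An extension theory for partial groups and localities}, arXiv:1507.04392.

\bibitem[HL23]{HL}
P.~Hackney and J.~Lynd, \emph{Partial groups as symmetric simplicial sets}, arXiv:2310.01513.

\bibitem[HLS26]{HLS}
P.~Hackney, J.~Lynd and E.~Salati, \emph{Binary partial groups}, arXiv:2603.03167.

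\bibitem[Pfa25]{Pfammatter}
S.~Pfammatter, \emph{Cohomology theories of partial groups}, arXiv:2512.05618.

\end{thebibliography}

\end{document}
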